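\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Int}{int}

\title{The Krein--Milman theorem in $\CAT(1)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the range of diameters in which the Krein--Milman theorem holds for compact $\CAT(1)$ spaces. It holds up to $\pi/2$. For every $\varepsilon>0$ we construct a finite piecewise spherical $\CAT(1)$ complex of diameter less than $\pi/2+\varepsilon$ which has no extreme point and on which every convex function is constant. We also construct a four-dimensional complex without extreme points, of diameter less than $\pi$ and radius $\pi/2$. All these spaces are compact and uniquely geodesic.

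The complexes are obtained by unfolding a family of overlapping spherical polytopes. Otto's finite groups without short coset cycles allow the unfolding to be both finite and $\CAT(1)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A point of a uniquely geodesic space is \emph{extreme} if it is not an interior point of a geodesic. B\"uhler \cite{Bu} proved that a compact $\CAT(0)$ space is the closed convex hull of its extreme points, just like a compact convex subset of a Banach space. Monod \cite{Mo} showed that compactness matters: there is a bounded complete $\CAT(0)$ space with no extreme point.

For compact $\CAT(1)$ spaces one must bound the diameter, since a closed hemisphere of dimension at least $2$ has no extreme point. The natural condition is that the diameter be less than $\pi$. Geodesics are then unique and the space is contractible. Under this condition extreme points exist in convex subsets of round spheres. By a lemma of Balser and Lytchak \cite[Lemma 5.1]{BL}, they also exist in compact convex subsets of spherical buildings, provided that the subset has dimension at most $2$. This lemma is the crucial step in their proof of the strong form of Tits' centre conjecture for such subsets, and they point out that its proof does not extend to higher dimensions.

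This leads to the following question, which to our knowledge has remained open.
\begin{quote}
\emph{Does every nonempty compact $\CAT(1)$ space of diameter less than $\pi$ have an extreme point?}
\end{quote}
We show that the answer is no, and that the correct bound on the diameter is $\pi/2$.

\subsection{Notation}

We follow \cite{BH} for $\CAT(\kappa)$ spaces and polyhedral complexes. Metric spaces are nonempty. A geodesic is an isometric image of a compact interval, and a real function is convex if it is convex along every geodesic. The radius of $X$ is $\rad X=\inf_{z\in X}\sup_{x\in X}d(z,x)$.

Let $\Sph^n$ be the unit sphere of $\R^{n+1}$, with the angular metric. A \emph{polytope} in $\Sph^n$ is the intersection of $\Sph^n$ with a nonzero, finitely generated convex cone containing no line. A \emph{spherical complex} is a connected simplicial complex made of geodesic simplices of unit spheres, with its length metric.

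A subset $\Phi$ of a uniquely geodesic space is \emph{extremal} if it contains every geodesic having an interior point in $\Phi$. Thus $x$ is extreme if and only if $\{x\}$ is extremal.

\subsection{The main result}

In nonpositive curvature the situation is as follows.

\begin{theorem}[B\"uhler \cite{Bu}]\label{buehler}
A compact $\CAT(0)$ space is the closed convex hull of its extreme points.
\end{theorem}

B\"uhler's argument adapts to small $\CAT(1)$ spaces. We give the details in the appendix.

\begin{proposition}\label{small}
Let $X$ be a compact $\CAT(1)$ space with $\diam X\leq\pi/2$ or $\rad X<\pi/2$. Then $X$ is the closed convex hull of its extreme points.
\end{proposition}

Neither bound can be improved. For the diameter we prove the following.

\begin{theorem}\label{main}
Let $0<\varepsilon<\pi/2$ and let $k\geq1$ be an integer. There is a finite spherical complex $X$ which is $\CAT(1)$, has diameter less than $\pi/2+\varepsilon$, and has the following properties.
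\begin{enumerate}
\item Every point of $X$ is the centre of an isometrically embedded ball of $\Sph^k$ of positive radius. In particular, $X$ has no extreme point.
\item The only extremal subsets of $X$ are $\emptyset$ and $X$.
\item Every convex function on $X$ is constant.
\end{enumerate}
\end{theorem}

For the radius there is an example of small dimension.

\begin{theorem}\label{four}
There is a finite spherical complex of dimension $4$ which is $\CAT(1)$, has diameter less than $\pi$ and radius $\pi/2$, and has no extreme point.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The complex in Theorem \ref{main} has dimension $\exp(O(k/\varepsilon^2))$. The dimension necessarily tends to infinity as $\varepsilon\to0$ (Corollary \ref{dimension}).
\item By Theorem \ref{buehler}, no $\CAT(0)$ metric on one of these complexes can have the same topology and the same unparametrized geodesics as the given metric.
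\item It was known that uniqueness of geodesics does not guarantee a good supply of convex functions: Kendall's propeller \cite{Ke} shows this for convex functions of two variables that vanish exactly on the diagonal. In Theorem \ref{main} there is no nonconstant convex function at all, although the diameter is almost optimal.
\item Our complexes have no removable points in the sense of \cite[Sec.\ 4]{BL}. So the method of that paper cannot be extended to higher dimensions using only compactness and the curvature and diameter bounds. We do not claim that our complexes embed in buildings, and they do not decide the strong centre conjecture \cite{BMR}.
\end{enumerate}
\end{remark}

\subsection{The proof of the main result}

As in Monod's example \cite{Mo}, we glue convex pieces so that each corner of one piece stops being a corner in another. His construction needs infinitely many pieces, of increasing size. We have to use finitely many while keeping the diameter close to $\pi/2$.

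\subsubsection{The linear part}

The nonnegative unit vectors of a Euclidean space form a set of diameter $\pi/2$. We find a finite set $S$ of such vectors in which each element is very close to the spherical midpoint of two others. The vectors spread their mass evenly over many dyadic scales, so that averaging two of them with disjoint supports changes only the first and the last scale. The same approximate scale invariance underlies the embezzling states of van Dam and Hayden \cite{DH}.

Taking the spherical midpoint of two orthogonal vectors expands small neighbourhoods by a factor $\sqrt2$, and this absorbs the error. We obtain finitely many polytopes, all close to a common polytope of diameter at most $\pi/2$, such that every vertex of each of them is interior to another one.

\subsubsection{The group-theoretic part}

The union of these polytopes need not be $\CAT(1)$. If we glue copies of them along a tree, we get a $\CAT(1)$ space, but one made of infinitely many pieces. The next theorem gives a finite substitute.

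\begin{theorem}\label{unfolding}
Let $(Q_i)_{i\in I}$ be a finite nonempty family of polytopes in $\Sph^n$ with a common point. There exist a finite $\CAT(1)$ spherical complex $X$, a map $\pr:X\to\Sph^n$, and a finite covering of $X$ by subcomplexes, called sheets, each having a type in $I$, such that:
\begin{enumerate}
\item[(a)] $\pr$ maps each sheet of type $i$ isometrically onto $Q_i$;
\item[(b)] if $x\in X$ and $\pr(x)\in Q_j$, then $x$ lies in a sheet of type $j$;
\item[(c)] each point of $\bigcap_{i}Q_i$ has a single preimage, which lies in every sheet.
\end{enumerate}
\end{theorem}

The sheets are indexed by one of the finite groups constructed by Otto \cite{O1,O2} for use in finite model theory, and $X$ is a metric version of his coverings of hypergraphs. We show that every geodesic triangle of perimeter less than $2\pi$ lifts to a space glued along a tree. The $\CAT(1)$ inequality then descends to $X$.

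\section{Short relations in acyclic groups}

In this section we state Otto's theorem and put it in the form that we need.

\subsection{Coset cycles}

Let $E$ be a finite set and let $F=\langle E\mid e^2=1\text{ for }e\in E\rangle$. The Cayley graph of $F$, with edges $\{w,we\}$, is a tree. If $G$ is a quotient of $F$ and $\alpha\subset E$, we write $G_\alpha$ for the subgroup of $G$ generated by the image of $\alpha$.

\begin{definition}
A \emph{coset cycle} of length $m\geq2$ in $G$ is a family $(g_l,\alpha_l)_{l\in\Z/m}$, with $g_l\in G$ and $\alpha_l\subset E$, such that for all $l$
\[
g_{l+1}\in g_lG_{\alpha_l}
\quad\text{and}\quad
g_lG_{\alpha_{l-1}\cap\alpha_l}\cap g_{l+1}G_{\alpha_l\cap\alpha_{l+1}}=\emptyset .
\]
The quotient $G$ is \emph{$N$-acyclic} if it has no coset cycle of length at most $N$.
\end{definition}

\begin{theorem}[Otto \cite{O1,O2}]\label{otto}
Suppose that $F$ acts on a finite set, and let $N\geq2$. Then the action factors through a finite $N$-acyclic quotient of $F$.
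\end{theorem}

In the language of \cite{O2}, an action of $F$ on a finite set is given by a finite $E$-graph, and the conclusion is that some finite $N$-acyclic $E$-group is compatible with this graph. We use the result only for groups, not its extension to groupoids.

\subsection{Lifting relations}

\begin{lemma}\label{lift}
Let $G$ be an $N$-acyclic quotient of $F$ and let $1\leq m\leq N$. Let $\alpha_1,\dots,\alpha_m\subset E$ and $h_l\in G_{\alpha_l}$ satisfy $h_1\cdots h_m=1$. Then there are $f_l\in F_{\alpha_l}$ lifting $h_l$ such that $f_1\cdots f_m=1$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ take $f_1=1$. Let $m\geq2$ and put $g_l=h_1\cdots h_{l-1}$. The family $(g_l,\alpha_l)_{l\in\Z/m}$ is not a coset cycle. So for some $l$ we have
\[
h_l=ab,\qquad a\in G_{\alpha_{l-1}\cap\alpha_l},\quad b\in G_{\alpha_l\cap\alpha_{l+1}}.
\]
If $m=2$, it follows that $h_1\in G_{\alpha_1\cap\alpha_2}$. We lift it to $f_1\in F_{\alpha_1\cap\alpha_2}$ and put $f_2=f_1^{-1}$.

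Let $m\geq3$. The statement is invariant under cyclic permutations, so we may assume that $l=2$. The relation
\[
(h_1a)(bh_3)h_4\cdots h_m=1
\]
has $m-1$ factors, which lie in $G_{\alpha_1},G_{\alpha_3},\dots,G_{\alpha_m}$. By induction it lifts to a relation $f_1'f_3'f_4\cdots f_m=1$. Choose lifts $\tilde a\in F_{\alpha_1\cap\alpha_2}$ of $a$ and $\tilde b\in F_{\alpha_2\cap\alpha_3}$ of $b$, and put
\[
f_1=f_1'\tilde a^{-1},\qquad f_2=\tilde a\tilde b,\qquad f_3=\tilde b^{-1}f_3'. \qedhere
\]
\end{proof}

\section{Unfolding a family of polytopes}

In this section we prove Theorem \ref{unfolding}. We may assume that $|I|\geq2$.

\subsection{The complex $X(G)$}

Let $E$ be the set of two-element subsets of $I$. The group $F$ acts on $I$ on the right, with $\{i,j\}$ acting as the transposition of $i$ and $j$. Fix $i_0\in I$. For $v\in U=\bigcup_iQ_i$, put
\[
I(v)=\{i\in I\mid v\in Q_i\},\qquad \alpha(v)=\{e\in E\mid e\subset I(v)\}.
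\]
The subgroup $F_{\alpha(v)}$ preserves $I(v)$.

Let $G$ be a finite quotient of $F$ through which the action on $I$ factors. As in the basic construction for reflection groups \cite[Ch.\ 5]{Da}, we set
\[
X(G)=\{(v,g)\in U\times G\mid v\in Q_{i_0g}\}/\!\sim,
\qquad
(v,g)\sim(v,g')\iff g^{-1}g'\in G_{\alpha(v)}.
\]
Let $\pr:X(G)\to\Sph^n$ be the first projection. The sheet $A_g$ is the image of $Q_{i_0g}\times\{g\}$, and its type is $i_0g$.

Fix a triangulation of $U$ by geodesic simplices in which every $Q_i$ is a subcomplex. One is obtained by subdividing the cells of a hyperplane arrangement that contains the coordinate hyperplanes and hyperplanes defining the $Q_i$. The set $\alpha(v)$ is constant on each open simplex and can only grow on its boundary. Hence $X(G)$ is a regular cell complex whose cells are copies of simplices of $U$, and its barycentric subdivision is a simplicial complex.

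If $v\in\bigcap_iQ_i$, then $\alpha(v)=E$. This gives property (c), and shows that $X(G)$ is connected. So $X(G)$ is a finite spherical complex. The isometry classes of its simplices belong to a finite set \emph{which does not depend on $G$}.

The map $\pr$ is $1$-Lipschitz. Since $Q_{i_0g}$ is convex, its section $Q_{i_0g}\to A_g\subset X(G)$ is also $1$-Lipschitz. This gives (a). For (b), let $x\in A_g$ with $\pr(x)\in Q_j$, and suppose that $j\neq i_0g$. Then $e=\{i_0g,j\}$ belongs to $\alpha(\pr(x))$. So $x$ lies in the sheet $A_{ge}$, which has type $j$.

It remains to choose $G$ so that $X(G)$ is $\CAT(1)$.

\subsection{The number of segments in a geodesic}

We use the following results of Bridson \cite[I.7.19, I.7.28, I.7.29]{BH}. A spherical complex with finitely many isometry classes of simplices is a complete geodesic space. Each geodesic in it is a finite concatenation of segments, each contained in a simplex. The number of segments in a taut string of length at most $\pi$ is bounded by a constant depending only on the set of isometry classes of simplices.

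A decomposition of a geodesic into the fewest possible segments is a taut string. So there is an integer $M\geq1$, independent of $G$, with the following property:
\begin{equation}\label{segments}
\begin{gathered}
\text{every geodesic of length less than $\pi$ in $X(G)$ is a concatenation}\\
\text{of at most $M$ segments, each contained in a sheet.}
\end{gathered}
\end{equation}

\subsection{Lifting triangles}

By Theorem \ref{otto}, the next proposition completes the proof of Theorem \ref{unfolding}.

\begin{proposition}
If $G$ is $3M$-acyclic, then $X(G)$ is $\CAT(1)$.
\end{proposition}

\begin{proof}
Let $\Delta$ be a geodesic triangle in $X(G)$ of perimeter less than $2\pi$. Its sides have length less than $\pi$. By \eqref{segments}, we can cut $\Delta$ into consecutive segments $s_l$, indexed by $l\in\Z/m$ with $m\leq3M$, such that $s_l$ lies in a sheet $A_{g_l}$. Let $x_l$ be the point where $s_l$ ends and $s_{l+1}$ begins, and put $v_l=\pr(x_l)$.

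Since $x_l\in A_{g_l}\cap A_{g_{l+1}}$, the element $h_l=g_l^{-1}g_{l+1}$ lies in $G_{\alpha(v_l)}$. Also $h_1\cdots h_m=1$. Lemma \ref{lift} gives lifts $f_l\in F_{\alpha(v_l)}$ with $f_1\cdots f_m=1$. Choose a lift $w_1\in F$ of $g_1$ and put $w_{l+1}=w_lf_l$. Then $w_l$ lifts $g_l$, and $w_{m+1}=w_1$.

Let $\mathcal T$ be a finite subtree of the Cayley tree of $F$ containing all the $w_l$. For each vertex $w$ of $\mathcal T$, take a copy $B_w$ of $Q_{i_0w}$. For each edge $\{w,we\}$ of $\mathcal T$, with $e=\{j,j'\}$, glue $B_w$ to $B_{we}$ along the nonempty polytope
\[
Q_{i_0w}\cap Q_j\cap Q_{j'}=Q_{i_0we}\cap Q_j\cap Q_{j'}.
\]
Call the resulting space $Y$. By Reshetnyak's theorem \cite[II.11.1]{BH}, gluing two $\CAT(1)$ spaces along isometric complete convex subsets gives a $\CAT(1)$ space in which both embed isometrically. Adding one leaf of $\mathcal T$ at a time, we see that $Y$ is $\CAT(1)$. There is a $1$-Lipschitz map $\phi:Y\to X(G)$ which sends $B_w$ isometrically onto the sheet indexed by the image of $w$ in $G$.

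Let $\tilde s_l$ be the copy of $s_l$ in $B_{w_l}$. The path in $\mathcal T$ from $w_l$ to $w_{l+1}$ spells the reduced word of $f_l$, whose letters belong to $\alpha(v_l)$. So every piece $B_w$ along this path contains a copy of $v_l$, and these copies are all identified in $Y$. Therefore $\tilde s_l$ ends where $\tilde s_{l+1}$ begins, and the $\tilde s_l$ form a closed curve $\widetilde\Delta$ lifting $\Delta$.

Each side of $\Delta$ lifts to a path of the same length. This path is a geodesic, because $\phi$ does not increase distances. So $\widetilde\Delta$ is a geodesic triangle with the same side lengths as $\Delta$. Let $x,y$ be points on the sides of $\Delta$, with lifts $\tilde x,\tilde y$ on $\widetilde\Delta$ and comparison points $\bar x,\bar y\in\Sph^2$. Then
\[
d(x,y)\leq d(\tilde x,\tilde y)\leq d(\bar x,\bar y). \qedhere
\]
\end{proof}

\section{The main result}

We now choose the polytopes to which Theorem \ref{unfolding} will be applied, first for Theorem \ref{main} and then for Theorem \ref{four}.

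\subsection{The setup}

Fix $\varepsilon$ and $k$ as in Theorem \ref{main}. Choose an integer $L$ such that
\begin{equation}\label{choice}
8\sqrt{k/L}<\sin(\varepsilon/2),
\end{equation}
and put $\eta=\sqrt{2/L}$. Let $\Omega$ be a set with $2^{L+1}$ elements. We work in the Euclidean space $\R^\Omega$, whose unit sphere $\Sph^n$ has dimension $n=2^{L+1}-1\geq k$.

Let $S$ be the finite set of all vectors
\begin{equation}\label{profile}
p=\frac1{\sqrt L}\sum_{l=0}^{L-1}2^{-l/2}\,\one_{\Omega_l},
\end{equation}
where $\Omega_0,\dots,\Omega_{L-1}$ are pairwise disjoint subsets of $\Omega$ with $|\Omega_l|=2^l$. These are unit vectors with nonnegative coordinates.

\begin{lemma}\label{split}
For every $p\in S$ there are $p',p''\in S$ such that $\bigl|p-(p'+p'')/\sqrt2\bigr|=\eta$.
\end{lemma}

\begin{proof}
Write $p$ as in \eqref{profile}. Its support has $2^L-1$ elements, so we can choose a set $\Omega_L$ of $2^L$ elements disjoint from it. For $0\leq l\leq L-1$, divide $\Omega_{l+1}$ into two sets $\Omega'_l$ and $\Omega''_l$ of $2^l$ elements each. Let $p',p''\in S$ be the vectors given by these two families. Then
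\[
\frac{p'+p''}{\sqrt2}=\frac1{\sqrt L}\sum_{l=1}^{L}2^{-l/2}\,\one_{\Omega_l}.
\]
The difference from $p$ consists of two orthogonal terms, each of norm $1/\sqrt L$.
\end{proof}

We fix such a pair $p',p''$ for each $p\in S$.

\subsection{The polytopes}

Write $B(r)$ for the closed ball of radius $r$ about $0$ in $\R^\Omega$. Choose a convex Euclidean polytope $D$ with $B(3\eta)\subset D\subset B(4\eta)$.

Let $I$ be the set of subsets $T\subset S$ with $1\leq|T|\leq2k$. For $T\in I$, let $C_T$ be the convex cone generated by
\[
S\ \cup\ \bigcup_{p\in T}(p+D).
\]
It is finitely generated. Put $Q_T=C_T\cap\Sph^n$. Let $P$ be the intersection of $\Sph^n$ with the convex cone generated by $S$. Then $P$ is contained in every $Q_T$, and $\diam P\leq\pi/2$.

\begin{lemma}\label{close}
Each $Q_T$ is a polytope, and each of its points is at distance less than $\varepsilon/2$ from a point of $P$.
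\end{lemma}

\begin{proof}
A nontrivial nonnegative combination of the generators of $C_T$ has the form $y+w$, where
\[
y=\sum_{p\in S}a_pp\neq0,\qquad a_p\geq0,\qquad |w|\leq4\eta\sum_{p\in T}a_p .
\]
The elements of $S$ have nonnegative inner products, so $\sum_pa_p^2\leq|y|^2$. By the Cauchy--Schwarz inequality and \eqref{choice},
\[
|w|\leq4\eta\sqrt{2k}\,|y|=8\sqrt{k/L}\,|y|<\sin(\varepsilon/2)\,|y|.
\]
In particular $y+w\neq0$, so $C_T$ contains no line. The same inequality shows that the angle between $y+w$ and $y$ is less than $\varepsilon/2$.
\end{proof}

\begin{lemma}\label{absorb}
If $p\in S$ and $T\in I$ contains $p'$ and $p''$, then $p+D\subset\Int C_T$.
\end{lemma}

\begin{proof}
The cone $C_T$ contains the set
\[
\frac{(p'+D)+(p''+D)}{\sqrt2}=\frac{p'+p''}{\sqrt2}+D+(\sqrt2-1)D .
\]
Since $3(\sqrt2-1)>1$, the set $(\sqrt2-1)D$ contains $B(\eta)$ in its interior. We conclude by Lemma \ref{split}.
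\end{proof}

\begin{corollary}\label{skeleton}
Let $v$ lie in a face of $Q_T$ of dimension less than $k$. Then $v\in\Int C_{T'}$ for some $T'\in I$.
\end{corollary}

\begin{proof}
The corresponding face of $C_T$ has dimension at most $k$. By Carath\'eodory's theorem, $v$ is a positive combination of generators $v_1,\dots,v_m$ of $C_T$, with $1\leq m\leq k$. As $0\in D$, each $v_l$ belongs to $p_l+D$ for some $p_l\in S$. Take $T'=\{p_1',p_1'',\dots,p_m',p_m''\}$. By Lemma \ref{absorb}, all the $v_l$ are interior to $C_{T'}$, and hence so is $v$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Let $X$ be the finite $\CAT(1)$ complex that Theorem \ref{unfolding} attaches to $(Q_T)_{T\in I}$. By (a) and (c), it contains an isometric copy $\widetilde P$ of $P$ which lies in every sheet. By Lemma \ref{close}, every point of $X$ is at distance less than $\varepsilon/2$ from $\widetilde P$. As $X$ is compact, we get
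\[
\diam X<\pi/2+\varepsilon<\pi .
\]
In particular $X$ is uniquely geodesic. We call a point of a sheet of type $T$ an \emph{inner point} of that sheet if it lies over $\Int C_T$.

(1) Let $x$ lie in a sheet of type $T$. If the smallest face of $Q_T$ containing $\pr(x)$ has dimension at least $k$, then this face contains a $k$-dimensional ball centred at $\pr(x)$, and we lift the ball to the sheet. Otherwise, by Corollary \ref{skeleton} and (b), $x$ is an inner point of another sheet. That sheet has dimension $n\geq k$, so it contains the required ball.

(2) Let $\Phi$ be a nonempty extremal subset, and let $A$ be a sheet containing a point $x$ of $\Phi$. Then $\Phi$ contains the smallest face of the polytope $A$ through $x$, and hence a vertex of this polytope. By Corollary \ref{skeleton} and (b), that vertex is an inner point of some sheet $A'$. An extremal subset containing an inner point of a sheet contains the whole sheet. So $\Phi\supset A'\supset\widetilde P$.

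Now every sheet has an inner point in $\widetilde P$. Indeed, if $p\in T$, then $p\in P$ and $p$ is interior to $p+D\subset C_T$. So $\Phi$ contains every sheet, and $\Phi=X$.

(3) Let $u$ be a convex function on $X$. By induction on the dimension of faces, $u$ is bounded above on each sheet by its largest value at a vertex of the sheet. There are finitely many sheets, so $u$ attains its maximum on $X$. A convex function on an interval which attains its maximum at an interior point is constant. Hence the set where $u$ is maximal is extremal, and by (2) it is all of $X$. \qed

\subsection{An example of dimension four}

We prove Theorem \ref{four}. The starting point is a configuration of roots of type $A_6$.

\begin{lemma}\label{roots}
There are a finite set $R\subset\R^4$ and a finite family $\Sigma$ of two-dimensional cones, each generated by two linearly independent elements of $R$, such that:
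\begin{enumerate}
\item $0$ is interior to the convex hull of $R$;
\item every element of $R$ is the sum of the two generators of some $\sigma\in\Sigma$;
\item $\sigma\cap(-\sigma')=\{0\}$ for all $\sigma,\sigma'\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work in the six-dimensional space $V$ of vectors in $\R^{\Z/7}$ whose coordinates sum to zero. Let $(e_t)_{t\in\Z/7}$ be the standard basis of $\R^{\Z/7}$, and let $H=\{1,2,4\}\subset\Z/7$. We have $2H=H$ and $H\cap(-H)=\emptyset$. Put
\[
R=\{e_t-e_{t+r}\mid t\in\Z/7,\ r\in H\}.
\]
For $t\in\Z/7$ and $r\in H$, let $\sigma_{t,r}$ be the cone generated by $e_t-e_{t+r}$ and $e_{t+r}-e_{t+2r}$. The set $R$ spans $V$ and has sum zero, which gives (1). The equality $2H=H$ gives (2).

For (3), a nonzero element of $\sigma_{t,r}$ has the form
\[
ae_t+(b-a)e_{t+r}-be_{t+2r},\qquad a,b\geq0 .
\]
If its support has two elements, then it is a positive multiple of an element of $R$. Two such vectors cannot be opposite, because $H\cap(-H)=\emptyset$. Otherwise its support is $\{t,t+r,t+2r\}$. This set has sum $3(t+r)$, so it determines $t+r$, then $\pm r$, and finally the pair $(t,r)$. Two opposite vectors with this support would therefore lie in the same cone $\sigma_{t,r}$, which contains no line.

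For any two of these cones, the span of $\sigma\cup\sigma'$ has dimension at most $4$. So a generic linear surjection $V\to\R^4$ is injective on all these spans. The images of $R$ and of the cones have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Write $\R^5=\R^4\oplus\R z$, where $z$ is a unit vector orthogonal to $\R^4$. Let $C$ be the convex cone generated by the vectors $z+p$ for $p\in R$. By Lemma \ref{roots}(1), $z$ is interior to $C$. For $\sigma\in\Sigma$, the cone $C+\sigma$ lies in the half-space $\langle\,\cdot\,,z\rangle\geq0$ and meets $\R^4$ exactly in $\sigma$. So it contains no line, and $Q_\sigma=(C+\sigma)\cap\Sph^4$ is a four-dimensional polytope. Let $X$ be the complex that Theorem \ref{unfolding} attaches to $(Q_\sigma)_{\sigma\in\Sigma}$.

Suppose that $x\in X$ is extreme. By (a) and (b), $\pr(x)$ is a vertex of every $Q_\sigma$ that contains it. In particular, it is a positive multiple of $p$ or of $z+p$, for some $p\in R$. Choose $\sigma$ whose two generators have sum $p$. Both $p$ and $z+p$ are sums of two linearly independent vectors of $C+\sigma$. So $\pr(x)$ lies in $Q_\sigma$ and is not a vertex of it, a contradiction.

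Next let $x,x'\in X$ lie over $v,v'\in\Sph^4$. We have $\langle v+v',z\rangle\geq0$. If equality holds, then $v$ and $v'$ lie in cones of $\Sigma$. So Lemma \ref{roots}(3) shows that $v+v'\neq0$ in all cases. Since $z$ is interior to $C$, there is a unit vector $y\in C$ with
\[
\cos d(v,y)+\cos d(v',y)=\langle v+v',y\rangle>0 .
\]
This means that $d(v,y)+d(v',y)<\pi$. The point of $X$ over $y$ lies in every sheet, so $d(x,x')<\pi$. By compactness, $\diam X<\pi$.

Finally, every point of $X$ is within distance $\pi/2$ of the point over $z$. So $\rad X\leq\pi/2$, and equality holds by Proposition \ref{small}.
\end{proof}

\appendix

\section{Spaces of small diameter}

We prove Proposition \ref{small} by adapting the argument of \cite{Bu}, and then improve it when the dimension is bounded.

\begin{proof}[Proof of Proposition \ref{small}]
In both cases $\diam X<\pi$. The Euclidean cone $CX$ over $X$ is $\CAT(0)$ by Berestovskii's theorem \cite[II.3.14]{BH}. Call a continuous function $u:X\to\R$ \emph{conically convex} if its homogeneous extension $tx\mapsto tu(x)$ is convex on $CX$.

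The cone over a geodesic $[a,b]$ of $X$ is a flat convex sector. In this sector, an interior point $x$ of $[a,b]$ can be written as $x=\lambda a+\mu b$, with $\lambda,\mu>0$ and $\lambda+\mu>1$. Every conically convex function $u$ then satisfies
\begin{equation}\label{conical}
u(x)\leq\lambda u(a)+\mu u(b).
\end{equation}

For $z\in X$, the function $-\cos d(z,\cdot)$ is conically convex: its extension is the Busemann function of the ray through $z$, and Busemann functions are convex \cite[II.8.22]{BH}. It follows that there is a function $f>0$ on $X$ such that $-f$ is conically convex. If $\rad X<\pi/2$, take $f=\cos d(z,\cdot)$ for a suitable $z$. If $\diam X\leq\pi/2$, cover $X$ by finitely many open balls of radius $\pi/2$, and take the sum of $\cos d(z,\cdot)$ over their centres.

Let $\Phi$ be a nonempty closed extremal subset, and let $x$ minimize $f$ on $\Phi$. If $x$ were interior to a geodesic $[a,b]$, we would have $a,b\in\Phi$. Then \eqref{conical} would give $f(x)\geq(\lambda+\mu)f(x)>f(x)$. So $\Phi$ contains an extreme point of $X$.

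In particular, the closed convex hull $Y$ of the extreme points is nonempty. The cone $CY$ is closed and convex in $CX$. The distance to it is homogeneous, and it is convex by \cite[II.2.5]{BH}. So it restricts to a conically convex function $g\geq0$ on $X$ that vanishes exactly on $Y$.

Suppose that $Y\neq X$, and put $c=\max(g/f)>0$. The function $g-cf$ is conically convex and nonpositive. Its zero set is nonempty, closed and disjoint from $Y$, and it is extremal by \eqref{conical}. So it contains an extreme point, which contradicts the definition of $Y$.
\end{proof}

\begin{corollary}\label{dimension}
For every $n$ there is $\varepsilon_n>0$ such that every compact $\CAT(1)$ space of geometric dimension at most $n$ and diameter less than $\pi/2+\varepsilon_n$ is the closed convex hull of its extreme points.
\end{corollary}

\begin{proof}
By \cite[Th.\ 1.3]{BL}, there is $\delta>0$ such that $\diam X\geq(1+\delta)\rad X$ for every $\CAT(1)$ space $X$ of geometric dimension at most $n$ and radius at most $2$. If $\diam X<\min\{2,(1+\delta)\pi/2\}$, it follows that $\rad X<\pi/2$, and Proposition \ref{small} applies.
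\end{proof}

\end{document}
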